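\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}(A\mbox{-}\mathrm{Inj})}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\I}{\mathcal{I}^{\bullet}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\St}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

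\title{Injective Leavitt complexes beyond radical square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an injective Leavitt complex to each finite family of modules over a finite dimensional algebra that is closed under syzygies. A Leavitt path algebra acts on this complex, and a finite test decides whether the action is a quasi-isomorphism onto the differential graded endomorphism algebra. The construction reaches every algebra whose homotopy category of acyclic complexes of injectives is the derived category of a Leavitt path algebra with trivial differential. We determine all monomial algebras with this property: they are those for which an explicit finite quiver has no oriented cycles. For the algebras $kQ/J^N$, we give a compact generator whose endomorphism algebra is, up to quasi-isomorphism, a Segre product of the Leavitt path algebra of $Q$ with a differential graded algebra depending only on $N$.
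\end{abstract}

\maketitle

Throughout, $k$ is a field and $A$ is a finite dimensional $k$-algebra. By the work of Krause \cite{Kr}, acyclic complexes of injective $A$-modules form, up to homotopy, a compactly generated category $\Kac$, and its compact objects recover the singularity category $\Dsg(A)$. Suppose that $A=kQ/J^2$, where $Q$ is a finite quiver without sinks and $J$ is the arrow ideal. Li \cite[Theorem I]{Li} wrote down a compact generator of $\Kac$, the injective Leavitt complex. She proved that its differential graded (dg) endomorphism algebra is quasi-isomorphic to the Leavitt path algebra $L_k(Q)$ with trivial differential. This refines the equivalences of Smith \cite{Sm} and Chen--Yang \cite{CY}.

We determine how far this theorem extends. A \emph{syzygy system} $(Q,M)$ over $A$ is a family of modules $M_i$, indexed by the vertices of a finite quiver $Q$, together with decompositions $\Omega M_i\cong\bigoplus_{s(\alpha)=i}M_{t(\alpha)}$. It is \emph{generating} if the $M_i$ generate $\Dsg(A)$. It is \emph{eventually scalar} if high syzygies of stable morphisms between the $M_i$ are matrices of scalars; this is a nilpotency condition on finitely many operators on a finite dimensional space. Let $Q^\circ$ be obtained from $Q$ by deleting sinks repeatedly. In Definition \ref{def:complex} we construct a complex $\I$ from $(Q,M)$, with a homomorphism of dg algebras $\lambda\colon L_k(Q^\circ)\to\End_A(\I)$. Theorems \ref{thm:gen}, \ref{thm:qis} and \ref{thm:converse} give the following.

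\begin{main}
Let $A$ be any finite dimensional algebra.
\begin{enumerate}
\item For a generating syzygy system $(Q,M)$, the complex $\I$ is a compact generator of $\Kac$. The map $\lambda$ is injective on cohomology, and it is a quasi-isomorphism if and only if the system is eventually scalar.
\item Conversely, suppose that the dg endomorphism algebra of some compact generator of $\Kac$ has cohomology algebra $L_k(Q')$, for a finite quiver $Q'$ without sinks. Then $A$ has a generating, eventually scalar syzygy system $(Q,M)$ with $Q^\circ=Q'$.
\end{enumerate}
\end{main}

Li's theorem is the case of the simple modules over $kQ/J^2$.

Every monomial algebra $A$ has a canonical generating system, formed by the left ideals generated by paths. Call a path \emph{critical} if it is zero in $A$ and becomes nonzero when its last arrow is deleted. Let $\Pi_A$ be the finite quiver whose vertices are the pairs $(y,x)$ of nontrivial paths with $yx\neq0$ in $A$, with an arrow $(y,x)\to(z,y)$ whenever $zyx$ is critical. Our central result is the following part of Theorem \ref{thm:mono}.

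\begin{main}
Let $A$ be a monomial algebra and $\I$ the compact generator given by its canonical system. The following are equivalent.
\begin{enumerate}
\item The quiver $\Pi_A$ has no oriented cycles.
\item The map $\lambda$ is a quasi-isomorphism.
\item The dg algebra $\End_A(\I)$ is formal.
\item The algebra $A$ is singularly equivalent to an algebra with radical square zero.
\item The category $\Dsg(A)$ is semisimple abelian.
\end{enumerate}
\end{main}

These conditions hold, for instance, whenever minimal relations overlap in at most one arrow, whatever their lengths. They fail for $kQ/J^N$ if $N\geq3$ and $Q$ has an oriented cycle. The replacement for Li's theorem in that case is Corollary \ref{cor:trunc}.

\begin{main}
Let $Q$ be a finite quiver without sinks, $N\geq2$ and $A=kQ/J^N$. There is an explicit compact generator of $\Kac$ whose components are subquotients of $L_k(Q)$. Its dg endomorphism algebra is quasi-isomorphic to the Segre product $L_k(Q)\circ C_N$, where $C_N$ is an explicit dg algebra independent of $Q$.
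\end{main}

The most general earlier results are those of Chen--Wang \cite{CW1,CW2}. For any algebra given by a quiver with admissible relations, they obtain a compact generator from the bar resolution, and they describe $\Kac$ by a Leavitt path algebra with a differential which is in general nonzero. That description does not decide when a Leavitt path algebra with trivial differential suffices. Theorems I and II address this question. Among monomial algebras, condition (4) was proved for the quadratic ones by Chen \cite{C2}. Singularity categories of Nakayama algebras and of Gorenstein monomial algebras are studied in \cite{Sh,LZ}, and semisimplicity of the subcategory of Gorenstein-projective modules is characterized in \cite{CSZ}. Theorem II has no hypothesis on the quiver, the relations or the injective dimension. We do not know whether (5) implies (4) for non-monomial algebras over an algebraically closed field.

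The complex $\I$ is obtained by letting $kQ$ act on an injective resolution and extending scalars to the Leavitt path algebra. We do this in Section \ref{s1}. In Section \ref{s2} we compute its endomorphisms by the Keller--Vossieck formula, a method used in \cite{C1,C2}. Section \ref{s3} treats monomial algebras. In Section \ref{s4} we deduce Theorem III from a result on Segre products of $kQ$ with finite dimensional graded algebras.

\section{The injective Leavitt complex of a syzygy system}\label{s1}

In this section, we construct the complex and identify it as a compact object.

\subsection{The stable derived category}

Modules are left modules, and functors are $k$-linear. For complexes $X$ and $Y$, the complex $\Hom_A(X,Y)$ has differential $f\mapsto df-(-1)^{|f|}fd$, and $\Hom_\K(X,Y)$ is its zeroth cohomology. For an object $X$ of a triangulated category, put $\End^*(X)=\bigoplus_n\Hom(X,X[n])$, with product $gf=g[|f|]\circ f$. In the homotopy category this is the cohomology algebra of $\End_A(X)$. An object \emph{generates} $\Dsg(A)$ if it lies in no proper thick subcategory. We write $\Omega$ for the syzygy functor on the stable category of finitely generated modules. We use four known facts.

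\begin{enumerate}
\item[(F1)] If $N\to E$ is an injective resolution and $X$ is a complex of injectives, then $\Hom_\K(E,X)\to\Hom_\K(N,X)$ is bijective \cite[Lemma 2.1]{Kr}.

\item[(F2)] The category $\Kac$ is compactly generated, and its inclusion in the homotopy category of injectives has a left adjoint. Applying this adjoint to injective resolutions gives a triangle equivalence $\St$ from $\Dsg(A)$ to the compact objects of $\Kac$. See \cite[Corollary 5.4]{Kr}; idempotents split in $\Dsg(A)$ by \cite[Corollary 2.4]{C1}. In particular, $\St(X)$ is a compact generator if and only if $X$ generates $\Dsg(A)$.

\item[(F3)] Each object of $\Dsg(A)$ is, for all large $n$, isomorphic to $N[n]$ for some module $N$. The connecting morphism $c_N\colon N\to(\Omega N)[1]$ is a natural isomorphism in $\Dsg(A)$; let $c^n_N\colon N\to(\Omega^nN)[n]$ be its iterate. The maps $g\mapsto(c^n_{N'})^{-1}\circ g[n]\circ c^n_N$ induce a bijection
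\[
\varinjlim\underline{\Hom}_A(\Omega^nN,\Omega^nN')\longrightarrow\Hom_{\Dsg(A)}(N,N').
\]
See \cite{KV} and \cite[Lemma 2.1 and Proposition 2.3]{C1}.

\item[(F4)] Let $X$ be a compact generator of $\Kac$ with $\End_A(X)$ quasi-isomorphic to a dg algebra $\Lambda$. Then there is a triangle equivalence from $\Kac$ to the derived category $\D(\Lambda)$ of right dg modules, taking $X$ to $\Lambda$ \cite[4.3 and 6.1]{Ke}.
\end{enumerate}

\subsection{The construction}

Let $Q$ be a finite quiver, possibly empty. Paths are composed from right to left, $s(p)$ and $t(p)$ are the start and the end of a path $p$, and $Q_n$ is the set of paths of length $n$. Let $L=L(Q)$ be generated by $kQ$ and elements $\alpha^*=e_{s(\alpha)}\alpha^*e_{t(\alpha)}$ for $\alpha\in Q_1$, subject to
\begin{equation}\label{eq:ck}
\alpha\beta^*=\delta_{\alpha,\beta}e_{t(\alpha)},\qquad\sum_{s(\alpha)=i}\alpha^*\alpha=e_i .
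\end{equation}
We impose the second relation at every vertex, so that $e_i=0$ at a sink. Hence $L$ is the usual Leavitt path algebra $L_k(Q^\circ)$ of \cite{AA,AMP}. It is graded by $|\alpha|=1$ and $|\alpha^*|=-1$, and it has trivial differential. The rule $\alpha\mapsto\alpha^*$ extends to an anti-involution fixing the $e_i$. For $p,q\in Q_n$ we have
\begin{equation}\label{eq:ckn}
pq^*=\delta_{p,q}e_{t(p)},\qquad\sum_{p\in Q_n}p^*p=1 .
\end{equation}
The elements $p^*q$, for arbitrary paths $p$ and $q$, span $L$, and the paths of $Q^\circ$ are linearly independent in $L$ \cite[Theorem 1]{AAJZ}.

The next lemma is a case of the colimit description in \cite[Section 2]{CW1}; compare \cite{Sm}. Consider the graded right $kQ$-modules $V_n=\bigoplus_{p\in Q_n}\zeta_pe_{t(p)}kQ$, where $\zeta_p$ is a symbol of degree $-n$. Define $V_n\to V_{n+1}$ by $\zeta_px\mapsto\sum_{s(\alpha)=t(p)}\zeta_{\alpha p}\alpha x$.

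\begin{lem}\label{lem:colim}
The maps $\zeta_px\mapsto p^*x$ induce an isomorphism $\varinjlim V_n\cong L$.
\end{lem}

\begin{proof}
The maps are compatible by \eqref{eq:ck}, and their images span $L$. If $\sum_pp^*x_p=0$ with $x_p\in e_{t(p)}kQ$, then each $x_p$ vanishes in $L$ by \eqref{eq:ckn}. So $x_p$ is a combination of paths not contained in $Q^\circ$. Such paths end outside $Q^\circ$, and no path of length $|Q_0|$ starts outside $Q^\circ$. Hence $\zeta_px_p$ vanishes in $V_{n+|Q_0|}$.
\end{proof}

\begin{defi}
A \emph{syzygy system} $(Q,M)$ over $A$ consists of a finite quiver $Q$, nonzero finitely generated modules $M_i$ for $i\in Q_0$, and exact sequences
\begin{equation}\label{eq:sys}
0\longrightarrow\bigoplus_{s(\alpha)=i}M_{t(\alpha)}\longrightarrow P_i\longrightarrow M_i\longrightarrow0
\end{equation}
in which $P_i\to M_i$ is a projective cover. We put $M=\bigoplus_iM_i$. The system is \emph{generating} if $M$ generates $\Dsg(A)$.
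\end{defi}

If the syzygies of $A/\rad A$ have only finitely many indecomposable summands up to isomorphism, these summands form a generating system; compare the syzygy quiver of \cite{Ci}. In general we allow the $M_i$ to be decomposable or isomorphic to each other.

Let $\xi_\alpha\colon M_{s(\alpha)}\to M_{t(\alpha)}[1]$ be the components of the connecting morphisms of \eqref{eq:sys} in the derived category. Choose injective resolutions $M_i\to E_i$ and chain maps $\theta_\alpha\colon E_{s(\alpha)}\to E_{t(\alpha)}[1]$ representing the $\xi_\alpha$. Letting $\alpha$ act by $\theta_\alpha$ makes $E=\bigoplus_iE_i$ a graded $kQ$-module. The arrows act $A$-linearly and anticommute with the differential $d$ of $E$.

\begin{defi}\label{def:complex}
The \emph{injective Leavitt complex} of $(Q,M)$ is the complex of $A$-modules
\[
\I=L\otimes_{kQ}E,\qquad\partial(b\otimes x)=(-1)^{|b|}b\otimes dx .
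\]
Left multiplication defines a homomorphism of dg algebras $\lambda\colon L\to\End_A(\I)$.
\end{defi}

\subsection{An explicit compact generator}

Put $R=\End^*(M)$, computed in $\Dsg(A)$.

\begin{thm}\label{thm:gen}
The complex $\I$ is an acyclic complex of injective modules, and $\I\cong\St(M)$. Thus it is compact, and it is a compact generator if and only if the system is generating. The homomorphism $\bar\lambda\colon L\to R$ induced by $\lambda$ sends $e_i$ to the projection onto $M_i$ and $\alpha$ to $\xi_\alpha$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:colim}, $\I$ is the colimit of the complexes
\[
F_n=V_n\otimes_{kQ}E=\bigoplus_{p\in Q_n}E_{t(p)}[n].
\]
The cohomology of $F_n$ lies in degree $-n$, so $\I$ is acyclic. Since coproducts of injective $A$-modules are injective, the exact sequence
\begin{equation}\label{eq:tel}
0\longrightarrow\bigoplus_nF_n\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_nF_n\longrightarrow\I\longrightarrow0
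\end{equation}
splits in each degree. So $\I$ has injective components, and \eqref{eq:tel} yields a triangle.

The map $F_n\to F_{n+1}$ is the direct sum over $p\in Q_n$ of the maps $(\theta_\alpha[n])_{s(\alpha)=t(p)}$. By \eqref{eq:sys}, its cone is homotopy equivalent to a shifted injective resolution of the projective module $\bigoplus_pP_{t(p)}$. Let $X\in\Kac$. By (F1), this cone has no nonzero morphism to any shift of $X$. Hence all maps $\Hom_\K(F_{n+1},X)\to\Hom_\K(F_n,X)$ are bijective. Applying $\Hom_\K(-,X)$ to the triangle, we see that $\eta\colon E=F_0\to\I$, $x\mapsto1\otimes x$, induces a bijection $\Hom_\K(\I,X)\to\Hom_\K(E,X)$.

Thus $\eta$ is the unit of the adjunction in (F2), and $\I\cong\St(M)$. The last assertion holds because $\eta$ is $kQ$-linear.
\end{proof}

\begin{exm}\label{ex:li}
Let $A=kQ/J^2$, with $Q$ without sinks. The simple modules form a generating system with quiver $Q$. The injective module $I_i=\Hom_k(e_iA,k)$ has the dual basis $e_i^\sharp$, $\alpha^\sharp$ with $t(\alpha)=i$. Take $E^l=\bigoplus_{q\in Q_l}q\otimes I_{s(q)}$, with $d(q\otimes e_i^\sharp)=0$ and $d(q\otimes\alpha^\sharp)=(-1)^lq\alpha\otimes e^\sharp_{s(\alpha)}$. Up to sign, $\theta_\beta$ is left multiplication by $\beta$. Then $\I=\bigoplus_iLe_i\otimes I_i$, with $\partial(b\otimes\alpha^\sharp)=\pm b\alpha\otimes e^\sharp_{s(\alpha)}$. In the basis of \cite{AAJZ}, this is the complex of \cite{Li} up to signs.
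\end{exm}

\section{The differential graded endomorphism algebra}\label{s2}

In this section, we decide when $\lambda$ is a quasi-isomorphism, and we prove the converse in Theorem I.

\subsection{Eventually scalar systems}

Fix a syzygy system $(Q,M)$. Let $\Gamma=\underline{\End}_A(M)$, and let $\Gamma_0$ be the span of the projections $e_i$ onto the $M_i$. The sequences \eqref{eq:sys} identify $\Omega^nM$ with $\bigoplus_{p\in Q_n}M_{t(p)}$. For $f\in\Gamma$ and $p,q\in Q_n$, let
\[
T_{q,p}(f)\in e_{t(q)}\Gamma e_{t(p)}
\]
be the $(q,p)$-entry of $\Omega^nf$. If $p=\alpha_n\cdots\alpha_1$ and $q=\beta_n\cdots\beta_1$, then $T_{q,p}=T_{\beta_n,\alpha_n}\cdots T_{\beta_1,\alpha_1}$. Products of the operators $T_{\beta,\alpha}$ which are not of this form vanish. All these operators preserve $\Gamma_0$.

\begin{defi}
The system is \emph{eventually scalar} if, for some $n$, all products of $n$ operators $T_{\beta,\alpha}$ with $\alpha,\beta\in Q_1$ vanish on $\Gamma/\Gamma_0$.
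\end{defi}

It suffices to test $n=\dim\Gamma/\Gamma_0$. Indeed, the subspaces spanned by the images of the products of length $n$ form a decreasing chain, which is constant after its first repetition.

We write $\bar f\in R^0$ for the image of $f\in\Gamma$, and we omit $\bar\lambda$ in products formed in $R$.

\begin{lem}\label{lem:R}
\begin{enumerate}
\item For $f\in\Gamma$ and $p,q\in Q_n$ we have $\overline{T_{q,p}(f)}=q\bar fp^*$. Hence $\bar f=\sum_{p,q\in Q_n}q^*\,\overline{T_{q,p}(f)}\,p$.
\item We have $\bar f=0$ if and only if, for large $n$, $T_{q,p}(f)=0$ for all $p,q\in Q_n$.
\item The algebra $R$ is generated by $\bar\lambda(L)$ and the elements $\bar f$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:gen}, the components of $c^n_M$ are the paths $p\in Q_n$. Naturality of $c^n$ gives $q\bar f=\sum_p\overline{T_{q,p}(f)}\,p$, and (1) follows from \eqref{eq:ckn}. Statement (2) is the injectivity in (F3).

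By the surjectivity in (F3), for each $r\in R^0$ there are $n$ and $g_{q,p}\in\Gamma$ such that $qr=\sum_{p\in Q_n}\bar g_{q,p}\,p$ for all $q\in Q_n$. Thus $r=\sum q^*\bar g_{q,p}\,p$. Elements of degree $n>0$ and $-n$ are reduced to degree zero by $r=\sum_{p\in Q_n}(rp^*)p$ and $r=\sum_{p\in Q_n}p^*(pr)$, respectively.
\end{proof}

\begin{thm}\label{thm:qis}
The map $\bar\lambda\colon L\to R$ is injective. The map $\lambda$ is a quasi-isomorphism if and only if the system is eventually scalar.
\end{thm}

\begin{proof}
If $i$ is a vertex of $Q^\circ$, paths of every length start at $i$, so $\Omega^nM_i\neq0$ for all $n$. Hence $M_i\neq0$ in $\Dsg(A)$, that is, $\bar\lambda(e_i)\neq0$. A graded homomorphism from a Leavitt path algebra which kills no vertex is injective \cite[Theorem 4.8]{To}.

If the system is eventually scalar, then $\bar\lambda$ is surjective by Lemma \ref{lem:R}(1) and (3). Conversely, suppose that $\bar\lambda$ is surjective, and let $f\in\Gamma$. For some $n$ we can write $\bar f=\sum_{p,q\in Q_n}a_{q,p}q^*p$ with $a_{q,p}\in k$. Then $T_{q,p}(f)-a_{q,p}e_{t(q)}e_{t(p)}$ has zero image in $R$. By Lemma \ref{lem:R}(2), all sufficiently long products of the operators send $f$ into $\Gamma_0$. Since $\Gamma$ is finite dimensional, one length works for all $f$.
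\end{proof}

\subsection{The converse}

Two algebras are \emph{singularly equivalent} if their singularity categories are triangle equivalent.

\begin{thm}\label{thm:converse}
For a finite dimensional algebra $A$ and a finite quiver $Q'$ without sinks, the following are equivalent.
\begin{enumerate}
\item There is a generating, eventually scalar system $(Q,M)$ over $A$ with $Q^\circ=Q'$.
\item There is a compact generator $X$ of $\Kac$ with $\End_A(X)$ quasi-isomorphic to $L_k(Q')$.
\item The category $\Kac$ is triangle equivalent to $\D(L_k(Q'))$.
\item The algebra $A$ is singularly equivalent to $kQ'/J^2$.
\item There is a generator $X$ of $\Dsg(A)$ with $\End^*(X)\cong L_k(Q')$ as graded algebras.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{thm:gen} and \ref{thm:qis} give (1)$\Rightarrow$(2). We have (2)$\Rightarrow$(3) by (F4), and (2)$\Rightarrow$(5) by (F2). The algebra $kQ'/J^2$ satisfies (1), because $\Gamma=\Gamma_0$ in Example \ref{ex:li}. So it satisfies (3) and (5). This gives (4)$\Rightarrow$(5) and, on passing to compact objects, (3)$\Rightarrow$(4).

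Assume (5). Consider families $(N_i,u_i)_{i\in Q'_0}$ of objects $N_i$ and isomorphisms
\[
u_i\colon N_i\longrightarrow\bigoplus_{s(\alpha)=i}N_{t(\alpha)}[1]
\]
in $\Dsg(A)$. The components of the $u_i$ and of their inverses satisfy \eqref{eq:ck}, so they define a graded homomorphism $L_k(Q')\to\End^*(\bigoplus_iN_i)$. We speak of a \emph{Leavitt family} if this map is bijective and $\bigoplus_iN_i$ generates $\Dsg(A)$. The property is preserved by isomorphisms and by the functor $[-1]$. Splitting the idempotents $e_i$ of $X$ gives a Leavitt family. By (F3), we may assume that all $N_i$ are modules.

Write $u_i=v_i[1]\circ c_{N_i}$, with $v_i\colon\Omega N_i\to\bigoplus N_{t(\alpha)}$ an isomorphism in $\Dsg(A)$. Apply $[-1]$ and transport the family along $c_{N_i}[-1]\colon N_i[-1]\to\Omega N_i$. We obtain a Leavitt family on the modules $\Omega N_i$, in which $v_i$ is replaced by the morphism $v_i'$ with
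\[
v_i'[1]\circ c_{\Omega N_i}=\Big(\bigoplus c_{N_{t(\alpha)}}\Big)\circ v_i .
\]
Apply (F3) to $v_i$ and $v_i^{-1}$. It shows that, after finitely many such replacements, each $v_i$ is induced by an isomorphism in the stable module category.

Write $N_i=M_i\oplus P_i''$ and $\Omega M_i=K_i\oplus P_i'$, where $P_i'$ and $P_i''$ are projective, and $M_i$ and $K_i$ have no nonzero projective summands. We have $M_i\neq0$, since $e_i\neq0$ in $L_k(Q')$. A stable isomorphism between modules without projective summands is represented by an isomorphism. So $v_i$ gives an isomorphism $K_i\cong\bigoplus_{s(\alpha)=i}M_{t(\alpha)}$.

For each $i$ with $P_i'\neq0$, adjoin to $Q'$ a sink carrying the module $P_i'$, and one arrow from $i$ to this sink. The result is a generating system $(Q,M)$ with $Q^\circ=Q'$. Its map $\bar\lambda$ agrees with the map of the Leavitt family on vertices and arrows. By \eqref{eq:ck} these values determine the images of the $\alpha^*$, so $\bar\lambda$ is bijective. Now Theorem \ref{thm:qis} gives (1).
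\end{proof}

The quiver $Q'$ is not unique. For its ambiguity, in terms of graded Morita equivalence and strong shift equivalence, see \cite{CY,BD}.

\section{The injective Leavitt complex of a monomial algebra}\label{s3}

In this section, $A$ is the quotient of the path algebra of a finite quiver $\Delta$ by an admissible ideal generated by paths. We prove Theorem II by computing syzygies of morphisms between the ideals generated by paths.

\subsection{The canonical system}

A path of $\Delta$ is called zero or nonzero according to its image in $A$. If $w=vu$, we call $u$ an \emph{initial} and $v$ a \emph{terminal} subpath of $w$. Thus a critical path is a zero path whose proper initial subpaths are nonzero. An \emph{antichain} is a set of paths none of which is an initial subpath of another.

Let $\PP$ be the set of nontrivial nonzero paths. For $x\in\PP$, consider the antichain
\[
N(x)=\{y\in\PP\mid s(y)=t(x)\text{ and }yx\text{ is critical}\}.
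\]
A nonzero path $u$ starting at $t(x)$ satisfies $ux=0$ if and only if it has an initial subpath in $N(x)$, and that subpath is unique. So right multiplication by $x$ gives an exact sequence
\begin{equation}\label{eq:path}
0\longrightarrow\bigoplus_{y\in N(x)}Ay\longrightarrow Ae_{t(x)}\longrightarrow Ax\longrightarrow0 .
\end{equation}
These sequences are classical \cite{GHZ,ZH}. They form the \emph{canonical system} $(Q_A,M)$. The vertex set of $Q_A$ is $\PP$, there is an arrow $x\to y$ for each $y\in N(x)$, and $M_x=Ax$. The system is generating, since $\rad A=\bigoplus_{a\in\Delta_1}Aa$. Its injective Leavitt complex $\I$ is therefore a compact generator of $\Kac$.

A dg algebra is \emph{formal} if it is quasi-isomorphic to its cohomology algebra. The quiver $\Pi_A$ was defined before Theorem II.

\begin{thm}\label{thm:mono}
For a monomial algebra $A$, the following are equivalent.
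\begin{enumerate}
\item The quiver $\Pi_A$ has no oriented cycles.
\item The map $\lambda\colon L_k(Q_A^\circ)\to\End_A(\I)$ is a quasi-isomorphism.
\item The dg algebra $\End_A(X)$ is formal for every compact object $X$ of $\Kac$.
\item The dg algebra $\End_A(\I)$ is formal.
\item For some compact generator $X$ of $\Kac$, the dg algebra $\End_A(X)$ is quasi-isomorphic to the Leavitt path algebra of a finite quiver without sinks.
\item The algebra $A$ is singularly equivalent to a finite dimensional algebra with radical square zero.
\item The category $\Dsg(A)$ is semisimple abelian.
\end{enumerate}
\end{thm}

The proof is given in Subsection \ref{ss:proof}.

\subsection{Syzygies of morphisms}

A vertex $(y,x)$ of $\Pi_A$ gives two homomorphisms
\[
\iota_{y,x}\colon Ayx\longrightarrow Ax,\qquad\pi_{y,x}\colon Ay\longrightarrow Ayx ,
\]
the inclusion and right multiplication by $x$. Let $Y$ be an antichain, possibly empty, such that $(y,x)$ is a vertex for each $y\in Y$. We write $\iota_{Y,x}\colon\bigoplus_{y\in Y}Ayx\to Ax$ for the inclusion. Its image lies in $\rad Ax$. Syzygies are computed with the sequences \eqref{eq:path}.

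\begin{lem}\label{lem:syz}
\begin{enumerate}
\item The morphism $\Omega\iota_{Y,x}$ is the direct sum of a zero morphism and of the $\pi_{z,y}$, taken over all arrows $(y,x)\to(z,y)$ of $\Pi_A$ with $y\in Y$.
\item Let $y,y'\in\PP$, and let $\sigma\colon Ay\to Ay'$ be a homomorphism with $\sigma(y)=y'$. Then $\Omega\sigma=\bigoplus_{z\in N(y')}\sigma_z$. Here $\sigma_z$ is the identity of $Az$ if $z\in N(y)$, and otherwise $\sigma_z=\iota_{V_z,z}$ with $V_z=\{v\in\PP\mid vz\in N(y)\}$.
\item For $\sigma=\pi_{y,x}$, the pairs $(v,z)$ with $z\in N(yx)\setminus N(y)$ and $v\in V_z$ are exactly those for which $(y,x)\to(z,y)\to(v,z)$ is a path in $\Pi_A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\iota_{y,x}$ lifts to right multiplication by $y$ from $Ae_{t(y)}$ to $Ae_{t(x)}$. Let $z\in N(yx)$. If $zy=0$, the lift kills $Az$. If $zy\neq0$, then $(y,x)\to(z,y)$ is an arrow, $zy$ lies in $N(x)$, and the lift restricts to $\pi_{z,y}\colon Az\to Azy$. Every arrow starting at $(y,x)$ arises in this way. Since $Y$ is an antichain, distinct pairs $(z,y)$ give distinct elements $zy$ of $N(x)$.

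(2) We have $t(y)=t(y')$, and $\sigma$ lifts to the identity of $Ae_{t(y)}$. Each $u\in N(y)$ satisfies $uy'=0$, so it has a unique initial subpath $z\in N(y')$. Group the summands $Au$ according to $z$. Since $N(y)$ is an antichain, the group of $z$ consists of $Az$ alone if $z\in N(y)$. Otherwise it consists of the $Avz$ with $v\in V_z$, and $V_z$ is an antichain.

(3) Both conditions say that $v$, $z$ and $vz$ lie in $\PP$, and that $zyx$ and $vzy$ are critical. Here we use that $zy\neq0$ when $vzy$ is critical.
\end{proof}

\begin{prop}\label{prop:acyclic}
If $\Pi_A$ has no oriented cycles, then $\lambda$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Call $f\in\Gamma$ \emph{good} if $\bar f\in\bar\lambda(L)$. The good elements form a subalgebra containing $\Gamma_0$. By Lemma \ref{lem:R}(1), $f$ is good if all entries of $\Omega f$ are good. By Lemma \ref{lem:R}(3) and Theorem \ref{thm:qis}, it suffices to show that every $f$ is good.

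By Lemma \ref{lem:syz}, each nonzero entry of $\Omega\iota_{y,x}$ or $\Omega\pi_{y,x}$ is an identity, or a map $\pi$ or $\iota$ attached to the end of a nontrivial path starting at $(y,x)$. Induction on the maximal length of a path starting at $(y,x)$ shows that $\iota_{y,x}$ and $\pi_{y,x}$ are good. Hence every $\sigma$ as in Lemma \ref{lem:syz}(2) is good.

Let $f\colon Ay\to Ax$ be any homomorphism, with $x,y\in\PP$. Write $f(y)=\sum_wa_wwx$, with distinct nonzero paths $wx$ and nonzero scalars $a_w$. The left annihilator of $y$ is spanned by paths. If $u$ is such a path, then $\sum_wa_wuwx=0$. The nonzero paths $uwx$ are distinct, so $uwx=0$ for every $w$. Thus each rule $y\mapsto wx$ defines a homomorphism $Ay\to Ax$, and $f$ is a linear combination of these. Each of them is a map $\sigma\colon Ay\to Awx$ followed by an identity or by $\iota_{w,x}$. So $f$ is good.
\end{proof}

A morphism $f$ is \emph{regular} if $f=fgf$ for some $g$. Direct summands of regular morphisms are regular, and so are all morphisms in a semisimple abelian category.

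\begin{prop}\label{prop:cycle}
If $(x_1,x_0)$ lies on an oriented cycle of $\Pi_A$, then $\iota=\iota_{x_1,x_0}$ is not regular in $\Dsg(A)$.
\end{prop}

\begin{proof}
Going round the cycle gives arrows $(x_{m+1},x_m)\to(x_{m+2},x_{m+1})$ for all $m\geq0$. We claim that $\Omega^{2n}\iota$ has a direct summand $\iota_{Y,x_{3n}}$ with $x_{3n+1}\in Y$. This is clear for $n=0$. If it holds for $n$, then $\Omega^{2n+1}\iota$ has the summand $\pi_{x_{3n+2},x_{3n+1}}$ by Lemma \ref{lem:syz}(1). By parts (2) and (3) of that lemma, $\Omega^{2n+2}\iota$ then has a summand $\iota_{V,x_{3n+3}}$ with $x_{3n+4}\in V$. This proves the claim.

Suppose that $\iota$ is regular in $\Dsg(A)$. By (F3), some $\Omega^{2n}\iota$ is regular in the stable module category. Put $x=x_{3n}$, $y=x_{3n+1}$ and $z=x_{3n+2}$. The summand $f=\iota_{Y,x}$ then satisfies $f=fgf$ in the stable category, for some homomorphism $g$. The endomorphism $fg$ of $Ax$ has image in the radical, so it is nilpotent. Hence $f$ is stably zero.

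It follows that $\iota_{y,x}$ lifts to a homomorphism $\varphi\colon Ayx\to Ae_{t(x)}$. Since $\varphi(yx)x=yx$, the path $y$ has coefficient $1$ in $\varphi(yx)$. Therefore the nonzero path $zy$ has coefficient $1$ in $z\varphi(yx)$. But $z\varphi(yx)=\varphi(zyx)=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:mono}}\label{ss:proof}

Proposition \ref{prop:acyclic} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(5) is clear. Theorem \ref{thm:converse} gives (5)$\Rightarrow$(6). The singularity category of an algebra with radical square zero is semisimple abelian \cite[Theorem B]{C1}, so (6)$\Rightarrow$(7). Proposition \ref{prop:cycle} gives (7)$\Rightarrow$(1). As (3)$\Rightarrow$(4) is trivial, two implications remain.

Over a monomial algebra, every second syzygy is a direct sum of left ideals generated by paths \cite[Theorem I]{ZH}. Together with (F3), this gives:
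\begin{enumerate}
\item[$(*)$] every object of $\Dsg(A)$ is a direct summand of some $M^{\oplus m}[n]$.
\end{enumerate}

(2)$\Rightarrow$(3). Shifts and homotopy equivalences do not change the quasi-isomorphism class of $\End_A(X)$. By $(*)$ and (F2), we may assume that $X$ is a summand of $Y=(\I)^{\oplus m}$ in the homotopy category. The map $\lambda\colon\mathrm{Mat}_m(L)\to\End_A(Y)$ is a quasi-isomorphism. So the idempotent defining $X$ is the class of $\lambda(e)$ for an idempotent $e\in\mathrm{Mat}_m(L^0)$. Then $X$ is homotopy equivalent to $\lambda(e)Y$, and $\lambda$ restricts to a quasi-isomorphism $e\,\mathrm{Mat}_m(L)\,e\to\End_A(\lambda(e)Y)$.

(4)$\Rightarrow$(1). By (F2) and (F4), $\Dsg(A)$ is equivalent to the category of compact objects of $\D(R)$, with $M$ corresponding to $R$. By $(*)$, the cohomology of each compact object is a projective graded $R$-module. Let $r\in R^0$. Since $R$ has trivial differential, $R/rR$ is a direct summand of the cohomology of the cone of $r\colon R\to R$. Thus $R/rR$ is projective, $rR$ is generated by an idempotent, and $r$ is regular. So all endomorphisms of $M$ in $\Dsg(A)$ are regular, and hence so is each $\iota_{y,x}$. Now apply Proposition \ref{prop:cycle}. \hfill$\square$

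\medskip

A \emph{minimal relation} is a zero path whose proper subpaths are nonzero. Two minimal relations, possibly equal, \emph{overlap} in a path $w$ if they have the form $wu$ and $vw$ with $u$ and $v$ nontrivial.

\begin{cor}\label{cor:overlap}
If no minimal relations overlap in a path of length at least two, then $A$ satisfies the conditions of Theorem \ref{thm:mono}.
\end{cor}

\begin{proof}
We show that $\Pi_A$ has no path $(x_1,x_0)\to(x_2,x_1)\to(x_3,x_2)$. The critical path $x_2x_1x_0$ would have a minimal relation as a terminal subpath. Since $x_2x_1\neq0$, this relation is $x_2x_1u$ with $u$ nontrivial. Likewise, there is a minimal relation $x_3x_2u'$, where $u'$ is a nontrivial terminal subpath of $x_1$. The two relations overlap in $x_2u'$, which has length at least two.
\end{proof}

This includes the quadratic monomial algebras of \cite{C2}.

\begin{exm}
Let $A=k\langle a,b\rangle/(a^2,b^2,aba)$. Corollary \ref{cor:overlap} applies. The vertices of $Q_A$ are $a,b,ab,ba,bab$, and its arrows are given by
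\[
N(a)=N(ab)=\{a,ab\},\qquad N(b)=\{b\},\qquad N(ba)=N(bab)=\{a,b\}.
\]
There are no sinks, and $\End_A(\I)$ is quasi-isomorphic to $L_k(Q_A)$.
\end{exm}

\begin{exm}\label{ex:trunc}
Let $A=k\Delta/J^N$ with $N\geq3$, and suppose that $\Delta$ has an oriented cycle. Cut the infinite path round this cycle into pieces of lengths $1,1,N-2,1,1,N-2,\dots$. Any three consecutive pieces form a critical path. So the finite quiver $\Pi_A$ has an infinite path, and all conditions of Theorem \ref{thm:mono} fail.
\end{exm}

\section{The injective Leavitt complex of a Segre product}\label{s4}

In this section, we treat a class of algebras which contains $kQ/J^N$. We fix a finite quiver $Q$ without sinks and put $L=L_k(Q)$.

\subsection{Segre products}

Let $B=\bigoplus_{r\geq0}B_r$ be a finite dimensional graded algebra with $B_0$ semisimple, and put
\[
A=kQ\circ B=\bigoplus_{r\geq0}kQ_r\otimes B_r .
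\]
Then $A_0=kQ_0\otimes B_0$ is identified with $A/\rad A$. Let $V=\bigoplus_mV^m$ be a graded $kQ$-module, and let $X$ be a complex of graded $B$-modules, with internal degrees written as subscripts. Then $V\circ X=\bigoplus_mV^m\otimes X_m$ is a complex of $A$-modules. Its cohomological degree and differential come from $X$ alone. This construction is exact and commutes with colimits in each variable.

Write $\Hom_B(X,Y)_m$ for the Hom complex of $B$-linear maps which lower the internal degree by $m$. A \emph{stabilization} of $B_0$ is a chain map $\tau\colon B_0\to T$ to an acyclic complex of graded injective modules such that
\[
\Hom_B(T,X)_m\longrightarrow\Hom_B(B_0,X)_m
\]
is a quasi-isomorphism for all $m$ and all acyclic complexes $X$ of graded injective modules. It is unique up to homotopy equivalence, and we construct one below.

Put $\E_m=\Hom_B(T,T)_m$ and $\E=\bigoplus_m\E_m$; we call $m$ the \emph{weight}. For any dg algebra $\E$ with such a weight grading, the \emph{Segre product} is
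\[
L\circ\E=\bigoplus_mL^m\otimes\E_m,\qquad(b\otimes\varphi)(b'\otimes\varphi')=bb'\otimes\varphi\varphi' ,
\]
with the degree and the differential of $\E$.

\begin{thm}\label{thm:segre}
The complex $L\circ T$ is a compact generator of $\Kac$, and
\[
\rho\colon L\circ\E\longrightarrow\End_A(L\circ T),\qquad\rho(b\otimes\varphi)(v\otimes x)=vb^*\otimes\varphi(x),
\]
is a quasi-isomorphism of dg algebras.
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:inj}
If $Y$ is a graded injective $B$-module, then $L\circ Y$ is an injective $A$-module with socle $L\circ\soc Y$.
\end{lem}

\begin{proof}
The assertion passes to direct sums and summands. So we may take $Y=\Hom_k(B,k)$, graded so that $\Hom_k(B_r,k)$ lies in degree $m-r$ for a fixed $m$. By \eqref{eq:ckn}, the map
\[
L^{m-r}\longrightarrow\Hom_{kQ_0}(kQ_r,L^m),\qquad v\longmapsto(p\mapsto pv),
\]
has the inverse $g\mapsto\sum_{p\in Q_r}p^*g(p)$. Therefore $v\otimes f\mapsto(p\otimes c\mapsto f(c)pv)$ is an isomorphism of $A$-modules $L\circ Y\cong\Hom_{kQ_0}(A,L^m)$. The latter module is injective, since $kQ_0$ is semisimple. Its socle consists of the maps vanishing on $\rad A$, which form the summand with $r=0$.
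\end{proof}

Call a complex \emph{negligible} if it is the union of subcomplexes $0=Y_0\subseteq Y_1\subseteq\cdots$ with contractible factors. Such complexes are coacyclic in the sense of Positselski \cite{Po}, and the following argument is standard. It applies both to $A$-modules and to graded $B$-modules.

\begin{lem}\label{lem:neg}
A negligible complex $Y$ is acyclic, and so is $\Hom(Y,X)$ for every complex $X$ of injectives.
\end{lem}

\begin{proof}
The first assertion is clear. The complex $\Hom(Y,X)$ is the inverse limit of the complexes $\Hom(Y_n,X)$. Their transition maps are surjective with contractible kernels, so the limit is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segre}]
Let $P\to B_0$ be the minimal graded projective resolution and $C$ its cone. Thus $C$ is acyclic, and it contains $B_0$ with quotient $P[1]$. Choose an exact sequence
\[
0\to C\to U_0\to U_1\to\cdots
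\]
in which each $U_n$ is a complex of graded injective modules. Let $T$ be the total complex of $U_0\to U_1\to\cdots$, formed with direct sums. Put $Z_n=\ker(U_n\to U_{n+1})$. The cone of $C\to T$ is the union of the total complexes of the truncations $C\to U_0\to\cdots\to U_{n-1}\to Z_n$. The successive factors are shifted cones of isomorphisms, so this cone is negligible. Since $\Hom_B(P,X)_m$ is acyclic for acyclic $X$, Lemma \ref{lem:neg} shows that $B_0\to C\to T$ is a stabilization.

Let $X\in\Kac$. We claim that $\Hom_A(-,X)$ takes each of the maps
\[
A_0=kQ\circ B_0\longrightarrow kQ\circ C\longrightarrow L\circ C\longrightarrow L\circ T
\]
to a quasi-isomorphism.

The first map is injective with cokernel $(kQ\circ P)[1]$. If $F$ is the free $B$-module on one generator of degree $m\geq0$, then $kQ\circ F\cong\bigoplus_{p\in Q_m}A(e_{t(p)}\otimes1)$. So $kQ\circ P$ is a bounded above complex of projectives, and $\Hom_A(kQ\circ P,X)$ is acyclic.

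The second map is injective with cokernel $(L/kQ)\circ C$. Let $W_n\subseteq L/kQ$ be the graded submodule of elements killed by all paths of length $n$. Then $W_0=0$, and $\bigcup_nW_n=L/kQ$ by \eqref{eq:ckn}. The arrows kill $W_{n+1}/W_n$. So $(W_{n+1}/W_n)\circ C$ is an acyclic complex of semisimple $A$-modules, hence contractible. Thus the cokernel is negligible.

The cone of the third map is negligible, because $L\circ-$ preserves negligible complexes. The claim now follows from Lemma \ref{lem:neg}.

We conclude that
\begin{equation}\label{eq:res}
\Hom_A(L\circ T,X)\longrightarrow\Hom_A(A_0,X)=\soc X
\end{equation}
is a quasi-isomorphism. This property is invariant under homotopy equivalence, so it holds for every stabilization $T$. The complex $L\circ T$ is acyclic, and its components are injective by Lemma \ref{lem:inj}. By \eqref{eq:res}, (F1) and (F2), it is isomorphic to $\St(A/\rad A)$, which is a compact generator.

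Right multiplication in $L$ commutes with the action of $kQ$, and $(bb')^*=b'^*b^*$. Hence $\rho$ is a homomorphism of dg algebras. Compose it with \eqref{eq:res} for $X=L\circ T$. By Lemma \ref{lem:inj}, we obtain the map
\[
\bigoplus_mL^m\otimes\E_m\longrightarrow\bigoplus_mL^{-m}\otimes(\soc T)_{-m},\qquad b\otimes\varphi\longmapsto b^*\otimes\varphi\tau(1).
\]
Here $*\colon L^m\to L^{-m}$ is bijective, and $\E_m\to\Hom_B(B_0,T)_m=(\soc T)_{-m}$ is a quasi-isomorphism by the definition of $T$. Therefore $\rho$ is a quasi-isomorphism.
\end{proof}

\subsection{Truncated path algebras}

Let $N\geq2$. Define $h(2j)=jN$ and $h(2j+1)=jN+1$ for $j\in\Z$. Let $C_N$ be the algebra generated over the central subalgebra $k[z,w^{\pm1}]$ by $\varepsilon$ and $\varepsilon'$, with
\[
\varepsilon^2=\varepsilon'^2=0,\qquad\varepsilon\varepsilon'+\varepsilon'\varepsilon=1 .
\]
The pairs (degree, weight) of $z,w,\varepsilon,\varepsilon'$ are $(0,-1)$, $(2,N)$, $(1,1)$, $(-1,-1)$, respectively. The differential is given by
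\[
dz=dw=0,\qquad d\varepsilon=wz^{N-1},\qquad d\varepsilon'=z .
\]
This is the familiar endomorphism algebra of the matrix factorization $z\cdot z^{N-1}$; see \cite{Dy}. We write $L^{>m}=\bigoplus_{n>m}L^n$, a left $kQ$-submodule of $L$.

\begin{cor}\label{cor:trunc}
Let $A=kQ/J^N$. Let $\I_N$ be the complex with components
\[
\mathcal{I}_N^l=L^{>-h(l)-N}/L^{>-h(l)}
\]
and differentials induced by the identity of $L$. Then $\I_N$ is a compact generator of $\Kac$, and there is a quasi-isomorphism of dg algebras $L\circ C_N\to\End_A(\I_N)$. In particular, $H^l\End_A(\I_N)\cong L^{h(l)}$.
\end{cor}

\begin{proof}
We have $A=kQ\circ B$ for the self-injective algebra $B=k[z]/(z^N)$. Put
\[
T^l=z^{1-h(l)-N}k[z]\big/z^{1-h(l)}k[z],
\]
with differentials induced by the identity of $k[z^{\pm1}]$. Since $h(l+1)=h(l-1)+N$, this is an acyclic complex of graded free modules. Let $\tau(1)$ be the class of $1$ in $T^0$. Then $\tau\colon k\to T^{\geq0}$ is an injective resolution, and $T/T^{\geq0}$ is a bounded above complex of projectives. By the graded form of (F1), $T$ is a stabilization. Moreover, $L\circ T=\I_N$.

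Let $z$ act on $T$ through $B$, and let $w\colon T^l\to T^{l+2}$ be multiplication by $z^{-N}$. Let $\varepsilon\colon T^{2j}\to T^{2j+1}$ be multiplication by $z^{-1}$, and let $\varepsilon'$ be its inverse; both vanish on the other components. The differential of $T$ is $z\varepsilon+wz^{N-1}\varepsilon'$. Hence these operators define a weight-preserving homomorphism of dg algebras $C_N\to\E$.

The algebra $C_N$ is free over $k[z,w^{\pm1}]$ on $1$, $\varepsilon'$, $\varepsilon\varepsilon'$ and $u=\varepsilon-wz^{N-2}\varepsilon'$. We have $d\varepsilon'=z$, $du=0$ and $d(\varepsilon\varepsilon')=-zu$. So the classes of $w^j$ and $w^ju$, for $j\in\Z$, form a basis of its cohomology. Applied to $\tau(1)$, they give basis vectors of $\soc T^{2j}$ and $\soc T^{2j+1}$. The complex $\soc T$ has zero differential, and $\E\to\soc T$ is a quasi-isomorphism. Hence $C_N\to\E$ is a quasi-isomorphism, and Theorem \ref{thm:segre} completes the proof.
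\end{proof}

\begin{exm}
For $N=2$ we have $u^2=-w$, and $k[u^{\pm1}]\to C_2$ is a quasi-isomorphism. Since $u$ has degree and weight one, $L\circ k[u^{\pm1}]$ is $L$ with its usual grading. Thus Corollary \ref{cor:trunc} again gives the quasi-isomorphism of \cite{Li}. For $N\geq3$ and $Q$ nonempty, Example \ref{ex:trunc} shows that no compact generator has a dg endomorphism algebra quasi-isomorphic to the Leavitt path algebra of a finite quiver without sinks.
\end{exm}

\begin{thebibliography}{99}

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra 293 (2005), 319--334.

\bibitem{AAJZ} A. Alahmadi, H. Alsulami, S. K. Jain and E. Zelmanov, \emph{Leavitt path algebras of finite Gelfand--Kirillov dimension}, J. Algebra Appl. 11 (2012), 1250225.

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

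\bibitem{BD} B. Bilich and A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{C1} X.-W. Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. 16 (2011), 921--936; arXiv:1104.4006.

\bibitem{C2} X.-W. Chen, \emph{The singularity category of a quadratic monomial algebra}, arXiv:1502.02094.

\bibitem{CSZ} X.-W. Chen, D. Shen and G. Zhou, \emph{The Gorenstein-projective modules over a monomial algebra}, arXiv:1501.02978.

\bibitem{CW1} X.-W. Chen and Z. Wang, \emph{The dg Leavitt algebra, singular Yoneda category and singularity category}, with an appendix by B. Keller and Y. Wang, arXiv:2109.11278.

\bibitem{CW2} X.-W. Chen and Z. Wang, \emph{The singular Yoneda category and the stabilization functor}, arXiv:2205.08429.

\bibitem{CY} X.-W. Chen and D. Yang, \emph{Homotopy categories, Leavitt path algebras and Gorenstein projective modules}, arXiv:1301.0195.

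\bibitem{Ci} C. Cibils, \emph{The syzygy quiver and the finitistic dimension}, Comm. Algebra 21 (1993), 4167--4171.

\bibitem{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem{GHZ} E. L. Green, D. Happel and D. Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. 29 (1985), 180--190.

\bibitem{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 225--228.

\bibitem{Kr} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005), 1128--1162.

\bibitem{Li} H. Li, \emph{The injective Leavitt complex}, Algebr. Represent. Theory 21 (2018), 833--858.

\bibitem{LZ} M. Lu and B. Zhu, \emph{Singularity categories of Gorenstein monomial algebras}, arXiv:1708.00311.

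\bibitem{Po} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no. 996.

\bibitem{Sh} D. Shen, \emph{The singularity category of a Nakayama algebra}, arXiv:1404.2451.

\bibitem{Sm} S. P. Smith, \emph{Category equivalences involving graded modules over path algebras of quivers}, Adv. Math. 230 (2012), 1780--1810.

\bibitem{To} M. Tomforde, \emph{Uniqueness theorems and ideal structure for Leavitt path algebras}, J. Algebra 318 (2007), 270--299.

\bibitem{ZH} B. Zimmermann-Huisgen, \emph{Predicting syzygies over monomial relations algebras}, Manuscripta Math. 70 (1991), 157--182.

\end{thebibliography}

\end{document}
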